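\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Griff}{\mathrm{Griff}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}
\title{\textbf{Lines and 1-cycles on Fano varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Minoccheri and Pan on 1-cycles
on Fano varieties, under weaker hypotheses. First, a Mayer--Vietoris argument
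on a space of quasi-maps shows that every smooth Fano weighted complete
intersection of dimension at least $3$ has trivial first Griffiths group.
Second, for weighted complete intersections of index at least $3$ and for
prime Fano manifolds of high index, lines generate the first Chow group.
In the $2$-Fano case this group is $\ZZ$, whether or not the variety of lines
is irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{First Griffiths group.}
Let $X$ be a smooth complex projective variety of dimension $m$. Degrees of
curves are taken with respect to a fixed ample line bundle $H=\OO_X(1)$, and
a \emph{line} is a rational curve of degree $1$. We write
\[
A_1(X)=\CH_1(X)/\CH_1(X)_{alg},\qquad
\Griff_1(X)=\CH_1(X)_{hom}/\CH_1(X)_{alg},
\]
and, when $X$ is Fano, we denote its index by $\iota$. The starting point is
a question of Voisin.

\begin{qst}
Is $\Griff_1(X)=0$ whenever $X$ is Fano?
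\end{qst}

Bloch and Srinivas \cite{BS} settled the case of threefolds, and Tian and Zong
\cite{TZ} that of complete intersections of index at least $2$ in $\PP^n$.
The first theorem of Minoccheri and Pan \cite[Theorem 1.2]{MP} gives a positive
answer for smooth complete intersections in $\PP(1,1,1,a_3,\dots,a_n)$ with
$m\geq3$ and $\iota>m/2$. A recent preprint of Hu and Wu \cite{HW} treats all
rationally connected manifolds, by combining \cite{TZ} with an analytic gluing
construction; see also Tian and Xu \cite{TX}. For weighted complete
intersections there is an elementary argument, valid for every index:

\begin{thm}\label{thmA}
Let $X\subset\PP(a_0,\dots,a_n)$ be a smooth Fano weighted complete
intersection of dimension at least $3$. Then $X$ contains a line $\ell$, and
$A_1(X)=\ZZ[\ell]$. In particular, $\Griff_1(X)=0$.
\end{thm}

The proof, in section 2, needs only the weak Lefschetz theorem and the
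resolution of rational maps from surfaces. Its framework comes from
\cite[\S6]{TZ}: one removes the constant maps from the space of degree $e$
quasi-maps $\PP^1\dashrightarrow X$, shows that what is left is connected, and
argues by induction on $e$. Tian and Zong get connectedness from a dimension
count, which needs $(\iota-1)e>1$. The new step here is to get it from the
Mayer--Vietoris sequence. This works for all $\iota\geq 1$ and $e\geq1$, so a
single statement produces a line, connects any two lines, and breaks the
rational curves of higher degree. Quasi-maps also take care of curves of higher
genus. Thus, unlike \cite{MP} and \cite{HW}, this proof does not use the main
theorem of \cite{TZ}.

\medskip

\textbf{First Chow group.}
Recall that a Fano manifold is \emph{$2$-Fano} if $\ch_2(X)\cdot S>0$ for every
surface $S\subset X$. We say that $\ch_2(X)$ is \emph{nef} if these numbers are
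nonnegative. Sections 3 and 4 are devoted to the following result.

\begin{thm}\label{thmB}
Let $X$ be a Fano manifold of dimension $m$ of one of the following kinds:

(a) a smooth weighted complete intersection with $m\geq3$ and $\iota\geq3$;

(b) a subvariety of $\PP^n$ with $\Pic(X)=\ZZ\,\OO_X(1)$ and
$\iota\geq\frac{m+3}{2}$.

\noindent Then lines generate $\CH_1(X)$. If $\ch_2(X)$ is nef, then
$\CH_1(X)\simeq\ZZ$.
\end{thm}

This contains all three cases of the second theorem of Minoccheri and Pan
\cite[Theorem 1.3]{MP}; see Corollary \ref{corMP}. Their $2$-Fano hypothesis is
not needed for generation by lines, and their hypothesis that the variety of
lines be irreducible is not needed at all.

The proof in \cite{MP} computes the canonical class of a space of conics through
two points, shows case by case that its boundary is connected, and applies the
Graber--Harris--Starr theorem to a fibration in broken conics. We use none of
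these steps. We compute $A_1(X)$ first, and then pass to rational equivalence
through the divisibility of $\CH_1(X)_{alg}$, a device from \cite[\S3]{TZ} that
is credited there to Voisin. Apart from textbook facts on rational curves and
stable maps, the only input is a formula of Araujo and Castravet \cite{AC} for
the lines through a point. It enters only in the last assertion, for which
\cite{MP} use it as well.

\section{Quasi-maps and the first Griffiths group}

We follow the conventions of \cite{Mor75} and \cite[\S2.2]{Min}. A \emph{smooth
weighted complete intersection} is a smooth variety
$X\subset\PP(a_0,\dots,a_n)$ of dimension $m=n-c$, defined by weighted
homogeneous polynomials $G_1,\dots,G_c$ of degrees $d_1,\dots,d_c$, and
contained in the open set over which $\CC^*$ acts freely on
$\CC^{n+1}\setminus\{0\}$. Then $H=\OO_X(1)$ is an ample line bundle, the
coordinate $x_i$ is a section of $H^{a_i}$, and
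$-K_X=(\sum a_i-\sum d_j)H$. For $m\geq3$ the class $H$ generates $\Pic(X)$.

\begin{hyp}
In this section $X$ is a smooth weighted complete intersection with $m\geq3$
and $\iota=\sum a_i-\sum d_j\geq1$.
\end{hyp}

Homology and cohomology have rational coefficients. We use the weak Lefschetz
theorem in the following standard form, where nothing is assumed about the
dimension or the singularities of $Z$.

\begin{lem}\label{lef}
Let $Z$ be the zero set of $r$ weighted homogeneous polynomials of positive
degrees in a weighted projective space of dimension $N$. Then
$H^i(Z)\simeq H^i(\PP^N)$ for $i<N-r$. In particular, $Z$ is non-empty and
connected if $r<N$.
\end{lem}

\begin{proof}
Suppose first that $Z\subset\PP^N$. Its complement is a union of $r$ affine open
sets. A smooth affine variety of dimension $N$ has no homology above degree $N$
(Andreotti--Frankel, see \cite[\S3.1]{Laz}), so Mayer--Vietoris gives
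$H_k(\PP^N\setminus Z)=0$ for $k\geq N+r$. By duality $H^i(\PP^N,Z)=0$ for
$i\leq N-r$, and restriction to $Z$ is an isomorphism for $i<N-r$. A weighted
projective space is the quotient of $\PP^N$ by a finite group, which acts
trivially on $H^*(\PP^N)$. Apply the first case to the preimage of $Z$ and take
invariants.
\end{proof}

For instance, $H^2(X)$ is spanned by $h=c_1(H)$.

Let $C$ be a smooth connected projective curve of genus $g$, and let $L$ be a
line bundle on $C$ of degree $e>\max(0,2g-2)$. A \emph{quasi-map} is a nonzero
tuple
\[
s=(s_0,\dots,s_n),\qquad s_i\in H^0(C,L^{a_i}),\qquad G_1(s)=\dots=G_c(s)=0,
\]
taken up to the scaling $s_i\mapsto\lambda^{a_i}s_i$. Quasi-maps form a closed
subset $Q(L)$ of a weighted projective space of dimension
$N=\sum h^0(L^{a_i})-1$, defined by $r=\sum h^0(L^{d_j})$ equations. By
Riemann--Roch,
\begin{equation}\label{count}
N-r=\iota e+(m+1)(1-g)-1.
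\end{equation}

A quasi-map $s$ defines a rational map, hence a morphism, $f_s:C\to X$. Since
$\CC^*$ acts freely on the punctured cone over $X$, we have
\[
s_i=u^{a_i}f_s^*x_i\qquad(0\leq i\leq n)
\]
for a nonzero rational section $u$ of $L\otimes f_s^*H^{-1}$. This section is
regular, because the $f_s^*x_i$ have no common zero. So the points of $Q(L)$ are
the pairs $(f,u)$, where $f:C\to X$ is a morphism and $u$ is a nonzero section of
$L\otimes f^*H^{-1}$ up to scalar. In particular $\deg f_s\leq e$, where
$\deg f$ means $\deg f^*H$. We write $[f]$ for the class of $f_*[C]$ in
$A_1(X)$.

For $C=\PP^1$ and $e\geq1$, put $Q_e=Q(\OO(e))$. The pairs $(f,u)$ with $f$
constant form a closed subset $D_e\subset Q_e$. It is the image of the injective
morphism
\[
X\times\PP^e\to Q_e,\qquad (x,u)\mapsto(x_iu^{a_i})_i,
\]
and we identify it with $X\times\PP^e$ as a topological space. The key point is
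the following.

\begin{prop}\label{key}
For every $e\geq1$, the set $Q_e\setminus D_e$ is non-empty and connected.
\end{prop}

\begin{proof}
Here $N-r=\iota e+m\geq4$, so Lemma \ref{lef} gives $H^2(Q_e)\simeq\QQ$ and
$H^3(Q_e)=0$. On the other hand $H^2(D_e)=\QQ h\oplus\QQ\xi$, where $\xi$ is the
hyperplane class of $\PP^e$. Hence $Q_e\neq D_e$.

Let $W$ be a non-empty union of connected components of $Q_e\setminus D_e$. We
claim that
\begin{equation}\label{image}
\text{the image of } H^2(W\cup D_e)\to H^2(D_e)\text{ lies in }\QQ(h+\xi).
\end{equation}
Take $(f,u)\in W$ and let $k=\deg f\geq1$. The map $f$ is given by binary forms
$f_i$ of degrees $ka_i$ with no common zero, so there is a morphism
\[
\varphi:\PP^3=\PP(\mathrm{End}\,\CC^2)\to Q_e,\qquad
\gamma\mapsto\big(u^{a_i}\cdot(f_i\circ\gamma)\big)_i.
\]
An invertible $\gamma$ goes to $(f\circ\gamma,u)$, which lies in $W$ because
$\mathrm{PGL}_2$ is connected. The other $\gamma$ form a quadric
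$\PP^1\times\PP^1$. They can be written $\gamma=v\otimes l$, for a vector $v$ and
a linear form $l$, and
\[
\varphi(v\otimes l)=\big(f(v),\,ul^k\big)\in X\times\PP^e=D_e.
\]
Thus $\varphi$ maps $\PP^3$ into $W\cup D_e$, and a class $\alpha h+\beta\xi$ on
$D_e$ pulls back to the class of bidegree $(k\alpha,k\beta)$ on the quadric. If
the former extends to $W\cup D_e$, the latter extends to $\PP^3$, and so
$\alpha=\beta$. This proves \eqref{image}.

Suppose that $Q_e\setminus D_e$ is the disjoint union of two such sets $W_1$ and
$W_2$. The closed algebraic sets $W_i\cup D_e$ cover $Q_e$ and meet in $D_e$.
The Mayer--Vietoris sequence
\[
H^2(W_1\cup D_e)\oplus H^2(W_2\cup D_e)\to H^2(D_e)\to H^3(Q_e)=0
\]
then contradicts \eqref{image}.
\end{proof}

Next we record how the class $[f_s]$ varies with $s$.

\begin{lem}\label{bubble}
Let $T$ be a smooth connected curve and $s:T\to Q(L)$ a morphism. There are
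effective sums of rational curves $R_t$, with $\deg R_t\leq e-\deg f_{s(t)}$,
such that $[f_{s(t)}]+[R_t]\in A_1(X)$ is independent of $t\in T$.
\end{lem}

\begin{proof}
Evaluation $(p,t)\mapsto s(t)(p)\in X$ is a morphism on an open subset of
$C\times T$ that meets every curve $C\times\{t\}$. After blowing up points, it
extends to a morphism $S\to X$. The fiber of $S$ over $t$ consists of one copy of
$C$, mapped by $f_{s(t)}$, and of exceptional curves; let $R_t$ be the
push-forward of the exceptional part. The push-forwards of the fibers are
algebraically equivalent. Their common degree is at most $e$, since $R_t=0$ for
general $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A point of $Q_1\setminus D_1$ is a map $f_0:\PP^1\to X$ of degree $1$. Let $\ell$
be its image, and set $B=A_1(X)/\ZZ[\ell]$. We must show that $B=0$. We will use
that any two points of a connected quasi-projective set are joined in it by a
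chain of irreducible curves.

We first show, by induction on $e\geq1$, that every $f:\PP^1\to X$ of degree $e$
vanishes in $B$. For a curve $T\to Q_e\setminus D_e$, the cycles $R_t$ of Lemma
\ref{bubble} have degree less than $e$, so they vanish in $B$. By Proposition
\ref{key}, the class of $f_s$ in $B$ is therefore the same for all
$s\in Q_e\setminus D_e$. Both $f$ and $f_0$ occur among these $f_s$, so $f$
vanishes in $B$.

Now let $f:C\to X$ be the normalization of any irreducible curve in $X$. Take
$L=f^*H\otimes\OO_C(E)$, with $E$ an effective divisor of large degree. By
\eqref{count} and Lemma \ref{lef}, $Q(L)$ is connected. As all rational curves
vanish in $B$, Lemma \ref{bubble} shows that the class of $f_s$ in $B$ is the
same for all $s\in Q(L)$. Both $f$ and a constant map occur among these $f_s$,
because $\OO_C(E)$ and $L$ have nonzero sections. Hence $B=0$.

Finally, a homologically trivial cycle has degree $0$, so its class in
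$A_1(X)=\ZZ[\ell]$ is zero.
\end{proof}

\section{Lines through a point}

Let $F=\MM_{0,0}(X,1)$ be the projective scheme of degree $1$ maps $\PP^1\to X$
up to reparametrization. Let $\pi:U\to F$ be the universal $\PP^1$-bundle and
$ev:U\to X$ the evaluation map. The fiber $F_x=ev^{-1}(x)$ is the space of lines
through $x$. The goal of this section is the following.

\begin{prop}\label{lines}
Let $X$ be as in (a) or (b) of Theorem \ref{thmB}. Then $F_x$ is non-empty and
connected for every $x\in X$, and $A_1(X)=\ZZ[\ell]$ for a line $\ell$.
\end{prop}

\begin{proof}[Proof in case (a)]
The second assertion is Theorem \ref{thmA}. For the first, we describe $F_x$ by
quasi-maps, as Minoccheri does in \cite[\S3]{Min}. Let $(b_0,\dots,b_n)$ be
coordinates of $x$, numbered so that $b_0\neq0$. Consider the tuples of
polynomials
\[
s_i(t)=b_i+y_{i,1}t+\dots+y_{i,a_i}t^{a_i},\qquad y_{0,1}=0,\quad y\neq0,
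\]
and give $y_{i,k}$ weight $k$. The coefficient of $t^k$ in $G_j(s(t))$ vanishes
for $k=0$ and is homogeneous of degree $k$ for $1\leq k\leq d_j$. So the
conditions $G_j(s)=0$ are $\sum d_j$ equations in a weighted projective space of
dimension $\sum a_i-2$. Since $\iota\geq3$, their zero set $Z$ is non-empty and
connected by Lemma \ref{lef}.

A point of $Z$ gives a map $f_s$ of degree at most $1$ with $f_s(0)=x$, up to
rescaling $t$. If $f_s$ were constant we would have
$s_i=b_i(1+\lambda t)^{a_i}$, and $y_{0,1}=0$ would force $y=0$. We thus get a
morphism $Z\to F_x$. It is surjective, since the reparametrization
\[
s_i(t)\mapsto(1+\lambda t)^{a_i}s_i\Big(\frac{t}{1+\lambda t}\Big)
\]
adds $a_0b_0\lambda$ to $y_{0,1}$, and so achieves $y_{0,1}=0$ for any line
through $x$.
\end{proof}

In case (b) we have no equations for $X$, and we deal with curves of higher genus
by an argument from \cite[\S5]{TZ}, attributed there to Koll\'ar. Recall that
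Fano manifolds are rationally connected \cite[V.2.13]{Kol}.

\begin{lem}[Tian--Zong]\label{rational}
If $X$ is a Fano manifold, then rational curves generate $A_1(X)$.
\end{lem}

\begin{proof}
Let $f:C\to X$ be a map from a smooth curve of genus $g\geq1$. Attach many very
free rational curves to $C$ and smooth a subcomb
\cite[II.7.9 and II.7.10.1]{Kol}. This gives a map $f':C\to X$ such that
$H^1(C,f'^*T_X)=0$ and $[f']-[f]$ is a sum of rational curves. Mark a point of
$C$. By the vanishing of $H^1$, the proper morphism of stacks
$\MM_{g,1}(X,\deg f')\to\MM_{g,1}$ is smooth at $f'$. Since $\MM_{g,1}$ is
irreducible, the component containing $f'$ maps onto it. Hence $f'$ deforms to a
stable map lying over a rational curve with $g$ nodes. All components of the
domain of that map are rational.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lines} in case (b)]
By Mori's bend-and-break, every point of $X$ lies on a rational curve of
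anticanonical degree at most $m+1$, and every rational curve is algebraically
equivalent to a sum of such curves (\cite{Mor79}; see
\cite[Proposition 3.2 and Theorem 3.4]{Deb}). Since $2\iota>m+1$, these curves
are lines. So every $F_x$ is non-empty and, by Lemma \ref{rational}, lines
generate $A_1(X)$.

As lines are here linear subspaces of $\PP^n$, the space $F_x$ is a closed subset
of $\PP(T_xX)=\PP^{m-1}$. By deformation theory, each of its irreducible
components has dimension at least
\[
\chi\big(N_{\ell/X}(-1)\big)=\iota-2\geq\frac{m-1}{2}.
\]
Any two components therefore meet, and $F_x$ is connected. (For general $x$ this
argument is well known; compare \cite[Proposition 2.5]{IR}.) Now $ev$ is proper
and surjective with connected fibers, so $U$ and $F$ are connected. Hence all
lines are algebraically equivalent.
\end{proof}

\section{Chains of lines and the first Chow group}

In this section $X$ is as in (a) or (b) of Theorem \ref{thmB}; in particular it
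has Picard number $1$. By Proposition \ref{lines} there is an irreducible
component $V$ of $F$ whose lines cover $X$. Put $U_V=\pi^{-1}(V)$, and let
$\Lambda\subset\CH_1(X)$ be the subgroup generated by the lines of $V$. The first
lemma follows \cite[IV.3.13.3]{Kol} and \cite[Proposition 3.1]{TZ}.

\begin{lem}\label{chains}
There is an integer $\nu>0$ such that $\nu\,\CH_1(X)\subset\Lambda$.
\end{lem}

\begin{proof}
On a Fano manifold of dimension $m$ and Picard number $1$, two general points are
joined by a chain of at most $m$ curves from any given covering component of the
space of rational curves \cite[IV.4.14]{Kol}. Since $V$ is projective, any two
points of $X$ are joined by a chain of $m$ lines of $V$, with repetitions
allowed.

The chains $(p_0,\ell_1,p_1,\dots,\ell_m,p_m)$ with a fixed starting point $p_0$
form a closed subset of $(U_V\times_VU_V)^m$, which $p_m$ maps onto $X$. Choose a
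closed subvariety $T$ of this set for which $p_m:T\to X$ is surjective and
generically finite, say of degree $\nu$. Let $\Gamma\subset T$ be an irreducible
curve. Over its normalization the lines $\ell_i$ form a ruled surface, with two
sections mapped to $X$ by $p_{i-1}$ and $p_i$. Two sections of a ruled surface
are linearly equivalent modulo fibers, so
$(p_i)_*[\Gamma]-(p_{i-1})_*[\Gamma]\in\Lambda$. As $p_0$ is constant, we get
$(p_m)_*\CH_1(T)\subset\Lambda$. Since $X$ is smooth, cycles on $X$ can be pulled
back to $T$, and the projection formula \cite[\S8.1]{Ful} gives
$\nu z=(p_m)_*p_m^*z\in\Lambda$ for every $z\in\CH_1(X)$.
\end{proof}

\begin{lem}\label{nef}
If $\ch_2(X)$ is nef, there are a line $\ell_0$ and an integer $\delta>0$ such
that $\delta\Lambda\subset\ZZ[\ell_0]$ in $\CH_1(X)$.
\end{lem}

\begin{proof}
For $x$ in a dense open set $X^\circ\subset X$, all lines through $x$ are free,
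so $F_x$ is smooth. It is connected by Proposition \ref{lines}. The formula of
Araujo and Castravet \cite[Proposition 1.3]{AC} states that
\[
c_1(F_x)=(\pi_x)_*ev_x^*\,\ch_2(X)+\frac{\dim F_x}{2}\,c_1(L_x),
\]
where $\pi_x$ is the universal $\PP^1$-bundle over $F_x$, $ev_x$ is its map to
$X$, and $L_x$ is an ample line bundle. The first term is nef by the projection
formula. So $F_x$ is a point or a Fano manifold, hence rationally connected, and
all lines through $x$ have the same class $\lambda(x)\in\CH_1(X)$.

Choose a closed subvariety $W\subset U_V$ for which $ev:W\to X$ is surjective and
generically finite, say of degree $\delta$. Shrink $X^\circ$ so that $W$ is
\'etale over it. The homomorphism
\[
\CH_0(X)\xrightarrow{(ev|_W)^*}\CH_0(W)\xrightarrow{\ \pi_*\ }\CH_0(V)
\xrightarrow{ev_*\pi^*}\CH_1(X)
\]
sends $x\in X^\circ$ to $\delta\lambda(x)$. All points of $X$ are rationally
equivalent, so the class $\delta[\ell]$ is the same for all lines $\ell$ that
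meet $X^\circ$. Let $\ell_0$ be one of them. The lines of $V$ meeting $X^\circ$
form a dense open subset of $V$. The points of such a subset generate
$\CH_0(V)$, as one sees by moving a point on the normalization of a curve through
it. Hence these lines generate $\Lambda$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{lines}, $\CH_1(X)=\ZZ[\ell]\oplus\CH_1(X)_{alg}$. The group
$\CH_1(X)_{alg}$ is divisible, being generated by homomorphic images of Jacobians
of curves. By Lemma \ref{chains},
\[
\CH_1(X)_{alg}=\nu\,\CH_1(X)_{alg}\subset\Lambda,
\]
so lines generate $\CH_1(X)$. If $\ch_2(X)$ is nef, Lemma \ref{nef} gives
\[
\CH_1(X)_{alg}=\delta\,\CH_1(X)_{alg}\subset\ZZ[\ell_0].
\]
Algebraically trivial cycles have degree $0$, so $\CH_1(X)_{alg}=0$.
\end{proof}

We conclude by deducing \cite[Theorem 1.3]{MP}. In its third case, $\OO_X(1)$ is
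understood to generate $\Pic(X)$. This is forced by the standing assumption of
\cite[\S4]{MP} that there is a curve class of degree $1$; without it $X$ contains
no line.

\begin{cor}\label{corMP}
Let $X$ be a $2$-Fano manifold of dimension $m$ which is one of the following:

1) a smooth complete intersection of degrees $d_1,\dots,d_c$ in the space
$\PP(1,1,1,a_3,\dots,a_n)$, where $\sum d_j\leq a_3+\dots+a_n$;

2) a subvariety of $\PP^n$, conic-connected or not, with
$\iota\geq\frac{n+4}{2}$;

3) a subvariety of $\PP^n$ of Picard number $1$ with $\iota\geq\frac{3m+5}{4}$.

\noindent Then $\CH_1(X)\simeq\ZZ$, generated by the class of any line.
\end{cor}

\begin{proof}
We use the Kobayashi--Ochiai bound $\iota\leq m+1$, in which equality holds only
for $\PP^m$ \cite{KO}. In case 1) we have $\iota\geq3$. So either
$(X,H)=(\PP^2,\OO(1))$, where the claim is clear, or $m\geq3$ and Theorem
\ref{thmB}(a) applies.

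In case 2) we have $n+4\leq2\iota\leq2m+2$, that is, $2m-n\geq2$. In this range
the Barth--Larsen theorem \cite[\S3.2]{Laz} gives $\Pic(X)=\ZZ\,\OO_X(1)$. Both
$\frac{n+4}{2}$ and $\frac{3m+5}{4}$ are at least $\frac{m+3}{2}$, so Theorem
\ref{thmB}(b) applies in cases 2) and 3).
\end{proof}

The statement on cyclic covers in \cite{MP} no longer requires the cover to be
general:

\begin{cor}
Let $X$ be a smooth cyclic cover of $\PP^{n-1}$ of degree $r\geq2$, with branch
divisor of degree $ar$. If $n\geq\max\{4,a^2(r^2-1)\}$, then
$\CH_1(X)\simeq\ZZ$.
\end{cor}

\begin{proof}
Here $X$ is a hypersurface of degree $ar$ in $\PP(1,\dots,1,a)$, of dimension
$n-1\geq3$. The bound on $n$ makes $\ch_2(X)=\frac12(n+a^2-a^2r^2)h^2$ nef and
gives $\iota=n-a(r-1)\geq3$. Apply Theorem \ref{thmB}(a).
\end{proof}

\end{document}
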